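\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[A converse theorem with one Hecke relation and arbitrary duals]{A converse theorem for degree 2 Dirichlet series with one Hecke relation and arbitrary duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a converse theorem for Dirichlet series with the gamma factor of a holomorphic modular form. The Euler product is replaced by a single linear relation between the coefficients, and the Dirichlet series on the other side of each functional equation is left unspecified. The non-trivial twists may have arbitrary poles, and their conductors are only bounded, not prescribed. These hypotheses characterise the modular forms on $\Gamma_1(N)$ (with $E_2$ adjoined in weight 2), and the theorem is false without the linear relation. This strengthens a theorem of M.~Farmer.
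\end{abstract}
\maketitle

\section{Introduction}
Booker \cite{Booker} showed that, given an Euler product of degree 2, Weil's converse theorem \cite{Weil} holds with arbitrary root numbers. Farmer \cite{Farmer} allowed Euler factors of any shape, provided they are analytic and non-zero for $\Re(s)\ge 1/2$. More recently, Agarwal and Krishnamurthy \cite{AK} treated unknown root numbers over global fields. Kaczorowski and Perelli \cite{KP1,KP2} showed, under further hypotheses, that twists lying in the extended Selberg class have the expected degree and conductor, as steps towards a converse theorem with minimal assumptions on the twisted functional equations.

In all of this work the dual of each twist is known up to a constant. We remove that assumption. As in Hamburger's theorem \cite{Hamburger}, each dual may be any Dirichlet series, and different duals need not be related. We also reduce Farmer's multiplicativity hypothesis to one linear relation, such as $a_{pn}=a_pa_n$ for a single prime $p$ and all $n\equiv1\pmod p$.

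Fix positive integers $k,N$ and a real $\lambda>0$, and put $\nu=\frac{k-1}2$. Given complex numbers $a_n=O(n^\lambda)$ and a primitive character $\chi$, define
\[ F(s)=\sum_{n=1}^\infty a_nn^{-s},\qquad \Lambda_\chi(s)=\Gamma_\C(s+\nu)\sum_{n=1}^\infty a_n\chi(n)n^{-s}, \]
where $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$. Write $\mathbf 1$ for the character of modulus 1. We say that $\Lambda_\chi$ \emph{has a dual of level} $Q\in\N$ if it continues meromorphically to $\C$ and there is some sequence $b_{\chi,n}=O_\chi(n^\lambda)$ with
\[ \Lambda_\chi(1-s)=Q^{s-1/2}\,\Gamma_\C(s+\nu)\sum_{n=1}^\infty b_{\chi,n}n^{-s}\qquad(\Re(s)>1+\lambda). \]

Let $\mathcal P_k$ consist of the following functions $L$, each with a conductor $N_L$:
\begin{itemize}
\item $\sum g_nn^{-s-\nu}$, where $\sum g_ne(nz)$ is a normalised cuspidal newform of weight $k$, level $N_L$ and any nebentypus (here $e(z)=e^{2\pi iz}$);
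\item $L(s+\nu,\xi_1)L(s-\nu,\xi_2)$, where $\xi_1,\xi_2$ are primitive characters with $\xi_1\xi_2(-1)=(-1)^k$ whose conductors have product $N_L$.
\end{itemize}

\begin{thm}\label{main}
Let $a_n=O(n^\lambda)$, let $C\ge1$, and let $m$ be a positive integer coprime to $N$. Suppose that:
\begin{enumerate}
\item[(a)] there are an integer $r$ and complex numbers $c_d$ $(d\mid m)$, not all zero, such that
\[ \sum_{d\mid m}c_d\,a_{dn}=0\qquad\text{for all } n\equiv r \pmod m; \]
\item[(b)] $\Lambda_{\mathbf 1}$ has a dual of level $N$, and $P(s)\Lambda_{\mathbf 1}(s)$ is entire of finite order for some non-zero polynomial $P$;
\item[(c)] for every sufficiently large prime $q\equiv1\pmod N$ and every primitive $\chi\pmod q$, the function $\Lambda_\chi$ has a dual of some level $N_\chi\le Cq^2$ coprime to $m$.
\end{enumerate}
Then
\begin{equation}\label{decomp}
F(s)=\sum_{L\in\mathcal P_k,\ N_L\mid N}D_L(s)L(s),
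\end{equation}
where $D_L$ is a Dirichlet polynomial supported on the divisors of $N/N_L$. Equivalently, $\sum a_nn^\nu e(nz)$ lies, up to an additive constant, in $M_k(\Gamma_1(N))$ if $k\neq2$, and in $M_2(\Gamma_1(N))\oplus\C E_2$ if $k=2$.
\end{thm}

When the twists are entire, one modulus is enough.

\begin{thm}\label{onemod}
Let $(m,N)=1$. There is a set $\mathcal Q$, depending only on $m$ and $N$ and of density $1$ among the primes $q\equiv1\pmod N$, with the following property. Suppose that $a_n=O(n^\lambda)$ satisfies (a), and that for one $q\in\mathcal Q$ the functions $\Lambda_{\mathbf 1}$ and $\Lambda_\chi$, for all primitive $\chi\pmod q$, are entire of finite order and have duals of level $N$ and $Nq^2$ respectively. Then $\sum a_nn^\nu e(nz)\in M_k(\Gamma_1(N))$.
\end{thm}

\begin{rem}
The hypotheses of \cite[Theorem 1.1]{Farmer} imply (a), (b) and (c), with $m$ any prime not dividing $N$ and $N_\chi=Nq^2$. In \cite[\S4]{Farmer} the conclusion of that theorem is deduced from \eqref{decomp} using only the Euler product and the untwisted functional equation. So Theorem \ref{main} contains Farmer's theorem, and shows that his twisted functional equations can be replaced by (c).
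\end{rem}

\begin{rem}
Every function of the form \eqref{decomp} satisfies (a), (b) and (c) for a suitable $m$. Theorem \ref{main} becomes false if (a) is omitted, and also if $m$ is allowed to share a factor with the levels. We check these statements at the end of the paper. We do not know whether the bound $N_\chi\le Cq^2$ can be dropped.
\end{rem}

\begin{rem}
With a full Euler product it is conjectured that no twists are needed; see Booker, Lee and Zubrilina \cite{BLZ} for a finiteness theorem and for small levels. We do not address that conjecture, since our aim is to assume almost nothing about multiplicativity.
\end{rem}

Weil's argument is not available, because (b) and (c) only give invariance under a group generated by parabolic matrices, which in general has infinite index in $\SL(\Z)$. The main step is to show that (a) upgrades this to invariance under a congruence subgroup. The closest earlier results are those of Bettin et al.\ \cite[Theorems 2.2 and 2.4]{Bettin}, who treat subgroups of finite index and certain commutator subgroups, using relations at infinitely many primes. Our use of $\SL(\Z[1/p])$ follows the work of Serre, Thompson \cite{Thompson} and Berger \cite{Berger} on noncongruence forms; see also \cite[\S4]{CDT}. The treatment of poles of twists adapts an idea of Booker and Krishnamurthy \cite{BK}. For prescribed duals and root numbers, converse theorems with one modulus are due to Diaconu, Perelli and Zaharescu \cite{DPZ} and to Bettin et al.\ \cite[Theorem 2.5]{Bettin}.

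\section{Analysis of the twists}\label{sec:twists}
Put $f(z)=\sum a_nn^\nu e(nz)$ for $z$ in the upper half plane $\mathbb H$. Matrices $\gamma=\sm abcd$ of positive determinant act on the right on functions on $\mathbb H$ by $(h|\gamma)(z)=(\det\gamma)^{k/2}(cz+d)^{-k}h(\gamma z)$, and we extend the action to the group algebra. Write
\[ T^x=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad W^x=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad S=\begin{pmatrix}0&-1\\1&0\end{pmatrix}. \]
For $M\in\N$, let $\Delta(M)$ be the normal closure of $W^M$ in $\Gamma_1(M)$. It is a normal subgroup of $\Gamma(M)$.

In this section we assume (b) and (c), and also that $\Lambda_{\mathbf 1}$ is entire. Poles of $\Lambda_{\mathbf 1}$ are dealt with in Section \ref{sec:proof}.

For coprime integers $a,c$ with $c\ge1$, put $\Phi_{a,c}(w)=(cw)^{-k}f\big(\frac ac-\frac1{c^2w}\big)$. Then
\begin{equation}\label{shift}
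(f|\gamma)(w)=\Phi_{a,c}(w+d/c)\qquad\text{for }\gamma=\sm abcd\in\SL(\Z).
\end{equation}
In any sector $|\Re(w)|\ll\Im(w)$, the function $\Phi_{a,c}$ is $O(|w|^\lambda)$ as $w\to\infty$ and decays faster than any power of $w$ as $w\to0$. So its Mellin transform $\M_{a,c}(s)=\int_0^\infty\Phi_{a,c}(iy)y^{s-1}\,dy$ converges for $\Re(s)<-\lambda$. A change of variable gives
\begin{equation}\label{mellin}
2i^k\M_{a,c}(s+\nu)=c^{1-2s}\Lambda(1-s,\tfrac ac),\quad\text{where }\Lambda(s,\alpha)=\Gamma_\C(s+\nu)\sum_{n=1}^\infty a_ne(n\alpha)n^{-s}.
\end{equation}
By (b), the Phragm\'en--Lindel\"of principle and Hecke's argument \cite[Theorem 4.3.5]{Miyake}, $\Phi_{0,1}=f|S$ is a Fourier series with frequencies in $N^{-1}\N$. Hence $f$ is fixed by $W^N$ as well as by $T$.

Let $q$ be a prime as in (c). The matrix $W^{q-1}TS$ has first column $(1,q)$, so $\Phi_{1,q}$ is a real translate of $\Phi_{0,1}$, and $\M_{1,q}$ is entire. For $q\nmid a$ we have
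\begin{equation}\label{gauss}
\Lambda(s,\tfrac aq)-\Lambda(s,\tfrac1q)=\frac1{q-1}\sum_{\chi\ne\chi_0}(\chi(a)-1)\tau(\overline\chi)\Lambda_\chi(s),
\end{equation}
where $\tau$ is the Gauss sum and $\chi$ runs over the non-trivial characters mod $q$. By (c), $\M_{a,q}$ is therefore meromorphic on $\C$, and for $\Re(s)>\sigma_0:=1+\lambda+\nu$ it is given by an absolutely convergent series
\begin{equation}\label{dualseries}
\M_{a,q}(s)=(2\pi)^{-s}\Gamma(s)\sum_{\kappa\in\Omega_q}b_{a,q}(\kappa)\kappa^{-s},\qquad \Omega_q=\frac1N\N\cup\bigcup_{\chi\neq\chi_0}\frac{q^2}{N_\chi}\N.
\end{equation}

For the rest of this section, let $M$ be $N$ times the product of the positive integers $v\le C$ coprime to $m$. Note that $(M,m)=1$.

\begin{lem}\label{expansion}
If $\gamma=\sm abcd\in\SL(\Z)$ and $c\equiv1\pmod N$, then $f|\gamma$ is the sum of a polynomial and a Fourier series with frequencies in $M^{-1}\N$.
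\end{lem}

\begin{proof}
Put $h=f|\gamma$. Replacing $\gamma$ by $T\gamma$ if necessary, we may assume $a\ne0$. By Dirichlet's theorem, infinitely many of the matrices $W^{jN}\gamma$ have as lower left entry a prime $q$ as in (c). For each of these, \eqref{shift} gives $\Phi_{a,q}(w)=h(t+w)$, where $t$ is a rational number with denominator $q$.

Take any $J$ of these primes, with corresponding distinct points $t_0,\dots,t_{J-1}$ and Mellin transforms $\M_0,\dots,\M_{J-1}$. By Taylor's theorem and Cauchy's estimates, the function
\[ R_l(y)=h(t_l+iy)-\sum_{j<J}\frac{(t_l-t_0)^j}{j!}h^{(j)}(t_0+iy) \]
is $O(y^{\lambda-J})$ as $y\to\infty$. Each of its terms decays faster than any power of $y$ as $y\to0$. So its Mellin transform $\widetilde R_l$ is holomorphic, and bounded in closed vertical strips, for $\Re(s)<J-\lambda$. Integration by parts gives
\[ \M_l(s)-\widetilde R_l(s)=\sum_{j<J}\frac{(t_l-t_0)^j}{j!}\,i^j(s-1)\cdots(s-j)\M_0(s-j) \]
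for $\Re(s)<-\lambda$, and hence for $\Re(s)<J-\lambda$ by meromorphic continuation. By \eqref{dualseries}, the left side is holomorphic and bounded in closed vertical strips for $\sigma_0<\Re(s)<J-\lambda$. Inverting the Vandermonde matrix, the same holds for each $(s-1)\cdots(s-j)\M_0(s-j)$.

Since $J$ is arbitrary, for every $j$ the function $s(s+1)\cdots(s+j-1)\M_0(s)$ is holomorphic and bounded in closed vertical strips for $\Re(s)>\sigma_0-j$. Thus $\M_0$ decays rapidly in every vertical strip, and its only possible poles are simple ones at the integers in $[-\lambda,0]$. We apply Mellin inversion and move the contour to the right of $\sigma_0$. By \eqref{dualseries} and analytic continuation, $h$ is the sum of a polynomial and a series $\sum_{\kappa\in\Omega_q}b(\kappa)e(\kappa w)$, where $q$ is the prime attached to $t_0$.

Such an expansion is unique. So if $b(\kappa)\ne0$, then $\kappa\in\Omega_q$ for arbitrarily large $q$. Write $\kappa=u/v$ in lowest terms and take $q>u$. Then either $v\mid N$, or $vq^2\mid N_\chi$ for some $\chi$. In the second case $v\le C$ and $(v,m)=1$. In both cases $v\mid M$.
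\end{proof}

\begin{lem}\label{parabolic}
The function $f$ is fixed by $\Delta(M)$.
\end{lem}

\begin{proof}
For $\gamma$ as in Lemma \ref{expansion}, $R=f|\gamma T^M-f|\gamma$ is a polynomial. Since $k\ge1$, $R|W^N$ is a rational function vanishing at infinity. Lemma \ref{expansion} also applies to $\gamma T^MW^N$ and $\gamma W^N$, so $R|W^N$ is a polynomial plus a function which decays exponentially along the imaginary axis. This forces $R=0$, so $f$ is fixed by $\gamma T^M\gamma^{-1}$. Taking $\gamma=\delta S$ with $\delta\in\Gamma_1(M)$, we see that $f$ is fixed by $\delta W^{-M}\delta^{-1}$.
\end{proof}

\section{Analysis of the group $\SL(\Z[1/p])$}\label{sec:group}
In this section $M$ is any positive integer and $p\nmid M$ is a prime. Let $V=\diag(p,1)$, and put
\begin{gather*}
\G=\G(M,p)=\left\{\sm abcd\in\SL(\Z[1/p]):\ b\equiv c\equiv0\ (\mathrm{mod}\ M),\ a\equiv d\equiv1\ (\mathrm{mod}\ M^2)\right\},\\
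\Gamma=\G\cap\SL(\Z),\qquad\Gamma'=V^{-1}\Gamma V,\qquad B=\Gamma\cap\Gamma'=\Gamma\cap\Gamma_0(p).
\end{gather*}
Thus $\Gamma(M^2)\subset\Gamma\subset\Gamma(M)$, and $V$ normalises $\G$. We give these groups the $p$-adic topology, in which $\G$ is dense in $\SL(\Q_p)$ and $\langle T^M,W^M\rangle$ is dense in $\SL(\Z_p)$. We need three facts.

\begin{enumerate}
\item[(G1)] By the theorem of Vaserstein \cite{Vaserstein} and Liehl \cite{Liehl}, $\G$ is generated by the matrices $T^x$ and $W^x$ with $x\in M\Z[1/p]$. Conjugating by $\diag(p^e,p^{-e})$ with $p^e\equiv1\pmod{M^2}$, we see that $\G$ is the normal closure of $T^M$ and $W^M$, and has no non-zero homomorphism to $\C$. It has none to $\Z/p\Z$ either, since $M\Z[1/p]$ is $p$-divisible.
\item[(G2)] By Ihara's theorem \cite[Chapter II, \S1.4]{Serre}, $\G$ is the amalgamated product $\Gamma*_B\Gamma'$.
\item[(G3)] $\Gamma$ is a maximal subgroup of $\G$. Indeed, the closure of a larger subgroup contains $\SL(\Z_p)$ and some $\diag(p^e,p^{-e})$ with $e\ne0$, so it is $\SL(\Q_p)$. The subgroup is also open, hence closed, in $\G$.
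\end{enumerate}

The next lemma is a non-abelian form of Ihara's lemma. Its abelian case is closely related to Moore's theorem on the uniqueness of reciprocity laws \cite{Moore}, and the end of the proof is in the style of Mennicke \cite{Mennicke}.

\begin{lem}\label{key}
Let $\psi$ be a homomorphism from $\Gamma(M)$ to any group, trivial on $\Delta(M)$. Let $g\in\SL(\Z[1/p])\setminus\SL(\Z)$ with $g\equiv I\pmod{M^2}$. Suppose that $\psi(g\gamma g^{-1})=\psi(\gamma)$ for all $\gamma\in\Gamma(M)$ in some $p$-adic neighbourhood of $I$. Then $\psi$ is trivial on $\Gamma(M^2)$.
\end{lem}

\begin{proof}
We have
\begin{equation}\label{conj}
WT^xW^{-1}=TW^{-x}T^{-1},
\end{equation}
so $W^{-1}\Delta(M)W$ contains $T^M$ and $W^M$. After conjugating by $W$ and restricting, we may therefore assume that $\psi$ maps $\Gamma$ onto a group $Q$, that it kills $T^M$ and $W^M$, and that $g\in\G\setminus\Gamma$. We must show that $Q$ is trivial. By density, $\psi$ maps every neighbourhood of $I$ onto $Q$.

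Consider the $x\in\G$ for which there is an inner automorphism $\iota_x$ of $Q$ with $\psi(x\gamma x^{-1})=\iota_x(\psi(\gamma))$ for all $\gamma$ near $I$. They form a subgroup containing $\Gamma$ and $g$, which is all of $\G$ by (G3). Each $\iota_x$ is unique, so $x\mapsto\iota_x$ is a homomorphism. It kills $T^M$ and $W^M$, so it is trivial by (G1). Hence $Q$ is abelian, and for each $x\in\G$ we have $\psi(x\gamma x^{-1})=\psi(\gamma)$ for $\gamma$ near $I$.

Suppose $Q$ is non-trivial. As it is finitely generated, we may pass to a quotient and assume that $\psi:\Gamma\to\C^\times$ has prime order $\ell$. Since $\Gamma'$ is finitely generated, for large $n$ the restriction of $\psi$ to
\[ H=V^{-1}(\Gamma\cap\Gamma(p^n))V\subset B \]
is invariant under conjugation by $\Gamma'$. We have $\Gamma'/H\cong\SL(\Z/p^n\Z)$ and $[\Gamma':B]=p+1$. Write $d_\beta$ for the lower right entry of $\beta\in B$. The condition $d_\beta\equiv1\pmod p$ defines a normal Sylow $p$-subgroup of $B/H$, which is generated by $T^M$ and $W^{pM}$.

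\medskip\noindent\emph{Case 1: $\ell=p$.} Let $\psi'$ be the character of $\Gamma'$ obtained by composing $\psi|_B$ with the transfer. On $H$ it equals $\psi^{p+1}=\psi$. So $\psi/\psi'$ is a character of $B/H$ of order dividing $p$, and is determined by its values at $T^M$ and $W^{pM}$.

If $p\ge5$, both values are 1, because each of these two elements is conjugate in $B/H$ to its fourth power. Then $\psi$ and $\psi'$ define a character of $\G$ of order $p$ by (G2), contradicting (G1).

If $p\le3$, then $\SL(\Z/p\Z)$ has a character of order $p$, which is non-trivial on all non-trivial unipotent elements. Let $\eta$ be its pullback to $\Gamma$, and put $\eta'(\gamma)=\eta(V\gamma V^{-1})$ on $\Gamma'$. Then $\eta(T^M)\ne1=\eta(W^{pM})$ and $\eta'(W^{pM})\ne1=\eta'(T^M)$. So $\psi\eta^i$ and $\psi'\eta'^j$ agree on $B$ for some $i,j$. By (G2) and (G1), $\psi\eta^i=1$. Evaluating at $T^M$ gives $\eta^i=1$, so $\psi=1$, a contradiction.

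\medskip\noindent\emph{Case 2: $\ell\ne p$.} The obstruction to extending $\psi|_H$ to a character of $\Gamma'$ is a class in $H^2(\Gamma'/H,\C^\times)$. It vanishes on a Sylow $p$-subgroup, since $\psi|_H$ extends to $B$. The other Sylow subgroups are isomorphic to those of $\SL(\Z/p\Z)$, so they are cyclic or generalised quaternion, and have trivial Schur multiplier. Hence an extension $\psi'$ exists. It has finite order, and taking its $\ell$-part we may assume that the order is a power of $\ell$. Then $\psi/\psi'$ is trivial on the Sylow $p$-subgroup of $B/H$.

Put $\psi_0=\psi$ and $\psi_1(\gamma)=\psi'(V^{-1}\gamma V)$. We have shown that there is a Dirichlet character $\xi$ mod $p$ such that, for $j=0$,
\begin{equation}\label{chain}
\psi_j(\beta)=\xi(d_\beta)\,\psi_{j+1}(V\beta V^{-1})\qquad(\beta\in B).
\end{equation}

We extend this to all $j\geq 0$. Choose $\gamma_0\in\Gamma$ with lower right entry divisible by $p$, and put $w=\gamma_0V$. As $p$ divides the trace of $w$, we have $w^2=p\gamma_1$ with $\gamma_1\in\SL(\Z)$. The matrix $\gamma_1$ normalises $\G$, and hence $\Gamma$. So conjugation by $w$ interchanges $\Gamma$ and $\Gamma'$ and preserves $B$. It swaps the diagonal entries of elements of $B$ modulo $p$. Now $\psi_{j+1}(V\beta V^{-1})=\psi_{j+1}(w\beta w^{-1})$, so replacing $\beta$ by $w^{-1}\beta w$ in \eqref{chain} gives
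\[ \psi_{j+1}(\beta)=\xi(d_\beta)\,\psi_j(w^{-1}\beta w)=\xi(d_\beta)\,\psi_j(\gamma_1^{-1}w\beta w^{-1}\gamma_1). \]
This is \eqref{chain} for $j+1$, with $\psi_{j+2}(\gamma)=\psi_j(\gamma_1^{-1}\gamma\gamma_1)$. All the $\psi_j$ are characters of $\Gamma$ of order prime to $p$. Taking $\beta=T^M$ and $\beta=W^{pM}$ in \eqref{chain}, we see by induction that they all kill $T^M$ and $W^M$.

We claim that $\xi$ is trivial. This is clear if $p=2$. Otherwise choose a prime $t\equiv-1\pmod{2M^2(p-1)}$ such that $-t$ is a primitive root mod $p$, and put $j=(t-1)/2$. Then $j\equiv-1\pmod{p-1}$ and $p^j\equiv\pm1\pmod t$.

An element of $\Gamma$ with bottom row $(Mc,-t)$, where $c\equiv\pm1\pmod t$, lies in $\langle T^M,W^M\rangle$. Indeed, multiplying on the right by powers of $W^M$, $T^M$ and $W^M$ in turn changes that row to $(\pm M,-t)$, $(\pm M,1)$ and $(0,1)$. Take $\beta\in\Gamma$ with bottom row $(Mp^j,-t)$. Then both $\beta$ and $V^j\beta V^{-j}$ lie in $\langle T^M,W^M\rangle$, and applying \eqref{chain} $j$ times gives
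\[ 1=\psi_0(\beta)=\xi(-t)^j\,\psi_j(V^j\beta V^{-j})=\xi(-t)^{-1}. \]
This proves the claim. So $\psi$ and $\psi'$ agree on $B$, and by (G2) they define a character of $\G$ which kills $T^M$ and $W^M$. By (G1) it is trivial, a contradiction.
\end{proof}

For a vertex $v$ of the Bruhat--Tits tree of $\SL(\Q_p)$, let $K_v$ be its stabiliser. Recall that a representation is smooth if every vector has open stabiliser.

\begin{lem}\label{tensor}
Let $X$ and $Y$ be smooth complex representations of $\SL(\Q_p)$ with no non-zero invariant vectors. Then the subspaces $X^{K_v}\otimes Y^{K_v}$ of $X\otimes Y$ are linearly independent.
\end{lem}

\begin{proof}
Suppose that $\sum\theta_u=0$, where $u$ runs over a non-empty finite set of vertices and $0\neq\theta_u\in X^{K_u}\otimes Y^{K_u}$. Let $v$ be a leaf of the subtree spanned by these vertices, and let $o$ be its neighbour in that subtree. The group $K_o$ permutes the $p+1$ neighbours of $o$ doubly transitively. So the permutation representation is $\C\oplus\mathrm{St}$ with $\mathrm{St}$ irreducible. Let $s_b\in\mathrm{St}$ be the projection of the neighbour $b$, scaled to have length 1. Then $\langle s_b,s_{b'}\rangle=-1/p$ for $b\ne b'$. The Gram matrix of the vectors $s_b\otimes s_b$ has entries 1 on the diagonal and $p^{-2}$ elsewhere, so these vectors are linearly independent.

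Let $\pi_X:X\to\mathrm{St}\otimes X'$ be the $K_o$-equivariant projection to the $\mathrm{St}$-isotypic part, and define $\pi_Y$ likewise. Clearly $\pi_X(X^{K_o})=0$. If $u\ne o$ and $b$ is the first vertex after $o$ on the path to $u$, then $K_o\cap K_u$ fixes $b$ and is transitive on the other neighbours. Hence $\pi_X(X^{K_u})\subset s_b\otimes X'$, and similarly for $Y$. In our sum only $u=v$ has $b=v$, so $(\pi_X\otimes\pi_Y)(\theta_v)=0$.

A vector in $X^{K_v}$ generates under $K_o$ a quotient of $\C\oplus\mathrm{St}$. If $\pi_X$ kills it, then it is fixed by $\langle K_o,K_v\rangle=\SL(\Q_p)$, so it is zero. Thus $\pi_X$ is injective on $X^{K_v}$, and likewise $\pi_Y$ on $Y^{K_v}$. This gives $\theta_v=0$, a contradiction.
\end{proof}

\section{Analysis of the relation between the coefficients}\label{sec:relation}
In this section $M$ is any positive integer coprime to $m$. Let $G$ be the group of matrices in $\GL(\Z[1/m])$ with positive determinant. Comparing Fourier coefficients shows that (a) is equivalent to
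\begin{equation}\label{relation}
\sum_{d\mid m}\ \sum_{x=0}^{dm-1}c_d\,d^{-1/2}e\Big(-\frac{rx}m\Big)\,f\bigg|\begin{pmatrix}m&x\\0&dm\end{pmatrix}=0.
\end{equation}
The matrices here belong to $G$, and lie in distinct cosets $\Q^\times\SL(\Z)g$. Let $\mathcal I$ be the augmentation ideal of $\C[\Gamma(M^2)]$.

\begin{lem}\label{unipotent}
Let $g_1,\dots,g_t\in G\setminus\Q^\times\SL(\Z)$. There is a finite set $\Sigma\subset\Gamma_1(M)$ with the following property. Let $h_0,\dots,h_t$ be elements of a right $\C[G]$-module which are fixed by $\delta W^M\delta^{-1}$ for all $\delta\in\Sigma$, and which satisfy
\begin{equation}\label{hrel}
h_0+h_1|g_1+\dots+h_t|g_t=0.
\end{equation}
Then $h_0|\mathcal I^t=0$.
\end{lem}

\begin{proof}
Suppose first that the $h_i$ are fixed by all of $\Delta=\Delta(M)$. The group $\Delta_0=\Delta\cap\Gamma(M^2)$ contains $W^{M^2}$ and $TW^{M^2}T^{-1}$, so by \eqref{conj} it is dense in $\prod_{p\mid m}\SL(\Z_p)$. Choose $n$ so large that $H=\Gamma(Mm^n)$ satisfies $g_iHg_i^{-1}\subset\Gamma(M)$ for all $i$. By density, $\Gamma(M)=H\Delta$.

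Fix $i\ge1$. Let $E_i$ be the span of $h_i|g_iH$, and let $H_i$ be the kernel of the action of $H$ on $E_i$. Then $H_i\Delta$ is normal in $\Gamma(M)$. We claim that it contains $\Gamma(M^2)$.

There is a prime $p\mid m$ with $g_i\notin\Q_p^\times\GL(\Z_p)$, so that $g_i^{-1}\SL(\Z_p)g_i\not\subset\SL(\Z_p)$. Let $M'$ be the prime-to-$p$ part of $Mm^n$. By density, $g_i^{-1}\Delta_0g_i$ contains an element $g\in\SL(\Z[1/p])\setminus\SL(\Z)$ with $g\equiv I\pmod{M'^2}$. As $\Delta$ is normal in $\Gamma(M)$, this $g$ acts trivially on $E_i$.

If $\gamma\in\Gamma(M')$ is $p$-adically close to $I$, then $\gamma$ and $g\gamma g^{-1}$ both lie in $H$ and act in the same way on $E_i$. So they have the same image in $\Gamma(M)/H_i\Delta$. Since $\Delta(M')\subset\Delta$, Lemma \ref{key} with $M'$ in place of $M$ gives $\Gamma(M'^2)\subset H_i\Delta$. The claim follows because $\Gamma(M^2)=\Gamma(M'^2)\Delta_0$.

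Now let $\gamma_1,\dots,\gamma_t\in\Gamma(M^2)$, and choose $\beta_i\in H_i\cap\gamma_i\Delta$. The operator $(\beta_1-1)\cdots(\beta_t-1)$ kills $E_i$ for every $i\geq1$. By \eqref{hrel} it kills $h_0$. Since $\Delta$ acts trivially on the span of $h_0|\Gamma(M)$, we get $h_0|(\gamma_1-1)\cdots(\gamma_t-1)=0$. Thus $h_0|\mathcal I^t=0$.

To find $\Sigma$, apply this result to the module with generators $h_0,\dots,h_t$, subject only to \eqref{hrel} and the relations $h_i|\delta W^M\delta^{-1}=h_i$ for $\delta\in\Gamma_1(M)$. As a right ideal, $\mathcal I^t$ is generated by the products $(\gamma_1-1)\cdots(\gamma_t-1)$ with each $\gamma_j$ in a finite generating set of $\Gamma(M^2)$. Each of these finitely many products kills $h_0$, and does so as a consequence of finitely many of the defining relations. Let $\Sigma$ be the set of $\delta$ which occur.
\end{proof}

\begin{lem}\label{congruence}
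There is a finite set $\Sigma\subset\Gamma_1(M)$, depending only on $M$ and $m$, with the following property. If (a) holds and $f$ is fixed by $\delta W^M\delta^{-1}$ for all $\delta\in\Sigma$, then $f$ is fixed by $\Gamma(M^2)$.
\end{lem}

\begin{proof}
Choose a term of \eqref{relation} with non-zero coefficient, divide by that coefficient, and multiply on the right by the inverse of its matrix. We obtain
\begin{equation}\label{normalised}
\sum_{i=0}^t\alpha_i\,f|g_i=0,
\end{equation}
where $\alpha_0=1$, $g_0=I$, and $g_i\in G\setminus\Q^\times\SL(\Z)$ for $i\ge1$. There are finitely many possible lists $g_1,\dots,g_t$ for a given $m$. Let $\Sigma$ be the union of the corresponding sets from Lemma \ref{unipotent}. Then there is a least $j\ge0$ with $f|\mathcal I^{j+1}=0$, and we must show that $j=0$.

Suppose that $j\ge1$. The map
\[ (\gamma_1,\dots,\gamma_j)\mapsto f|(\gamma_1-1)\cdots(\gamma_j-1) \]
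on $\Gamma(M^2)^j$ is a homomorphism in each variable, is not identically zero, and has $\Gamma(M^2)$-invariant values. It remains non-zero when the variables are restricted to a subgroup of finite index. Put $A_i=g_i^{-1}\Gamma(M^2)g_i$ and $A=\bigcap_iA_i$. For fixed $\gamma_2,\dots,\gamma_j\in A$, the formula
\[ \theta_i(\gamma)=\alpha_i\,f|g_i(\gamma-1)(\gamma_2-1)\cdots(\gamma_j-1) \]
defines a homomorphism from $A_i$ to the space of $A_i$-invariant holomorphic functions. We choose $\gamma_2,\dots,\gamma_j$ so that $\theta_0\neq0$. By \eqref{normalised}, $\sum\theta_i=0$ on $A$.

Let $X=\varinjlim_n\mathrm{Hom}(\Gamma(M^2m^n),\C)$; the restriction maps in this limit are injective. Let $Y$ be the space of holomorphic functions on $\mathbb H$ fixed by some $\Gamma(M^2m^n)$. The group of matrices in $\SL(\Z[1/m])$ congruent to $I$ mod $M^2$ acts on $X$ by conjugation and on $Y$ by the slash operator. It is dense in $\prod_{p\mid m}\SL(\Q_p)$, and every vector is fixed by some $\Gamma(M^2m^n)$. So $X$ and $Y$ are smooth representations of this product.

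We check that no non-zero vector of $X$ or $Y$ is fixed by a factor $\SL(\Q_p)$. Such a vector would be fixed by $\G=\G(M',p)$ for a suitable $M'$ prime to $p$. A holomorphic function fixed by $\G$ has arbitrarily small periods, so it is constant, and hence zero since $k\ge1$. An element of $X$ fixed by $\G$ extends to homomorphisms $\Gamma\to\C$ and $\Gamma'\to\C$, by taking the transfer and dividing by the index. These agree on a subgroup of finite index in $B$, and so on $B$. By (G2) and (G1) they vanish.

Since $A_i$ is finitely generated, we may regard $\theta_i$ as an element of $X^{A_i}\otimes Y^{A_i}$. The closure of $A_i$ is $\prod_{p\mid m}g_i^{-1}\SL(\Z_p)g_i$, a product of vertex stabilisers. By Lemma \ref{tensor}, the relation $\sum\theta_i=0$ remains true if we discard the terms with $g_i\notin\Q_p^\times\GL(\Z_p)$. Doing this for each $p\mid m$ in turn leaves $\theta_0=0$, a contradiction.
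\end{proof}

\section{Proof of Theorems \ref{main} and \ref{onemod}}\label{sec:proof}
We use two standard facts. First, if $N\mid M$ then $\Gamma_1(N)$ is generated by $T$, $W^N$ and $\Gamma(M^2)$. Second, the functions $d^{-s}L(s)$ with $L\in\mathcal P_k$ and $dN_L\mid N$ form a basis for the Dirichlet series attached to $M_k(\Gamma_1(N))$, with $E_2$ adjoined when $k=2$ \cite[Theorems 4.5.2, 4.6.2, 4.8.1 and 5.8.3]{DS}. As this holds for every $N$, the elements of $\mathcal P_k$ are linearly independent over the ring of Dirichlet polynomials.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\Lambda_{\mathbf 1}$ is entire, and let $M$ be as in Section \ref{sec:twists}. By Lemmas \ref{parabolic} and \ref{congruence}, $f$ is fixed by $\Gamma(M^2)$. It is also fixed by $T$ and $W^N$, hence by $\Gamma_1(N)$. The bound on $a_n$ gives holomorphy at the cusps, so $f\in M_k(\Gamma_1(N))$ and \eqref{decomp} follows.

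In general we cancel the poles with a Dirichlet polynomial, as in \cite{KP2}. Let $\rho_1,\dots,\rho_j$ be the zeros of $P$, with multiplicity. For a prime $\ell\equiv1\pmod m$, put
\[ E_\ell(s)=\prod_{i=1}^j(1-\ell^{\rho_i-s}). \]
The coefficients of $E_\ell F$ satisfy (a), because $\ell\equiv1\pmod m$. Passing from $F$ to $E_\ell F$ multiplies $\Lambda_\chi(1-s)$ by $\ell^{js}\prod_i(\ell^{-s}-\chi(\ell)\ell^{\rho_i-1})$. So (b) and (c) still hold, with $N$, $N_\chi$ and $C$ multiplied by $\ell^j$. Moreover $E_\ell\Lambda_{\mathbf 1}$ is entire of finite order. By the case already proved,
\[ E_\ell F=\sum_LD_{L,\ell}\,L, \]
where $D_{L,\ell}$ is supported on the integers $d$ with $dN_L\mid N\ell^j$.

Do the same with a second prime $\ell'$. By linear independence, $E_{\ell'}D_{L,\ell}=E_\ell D_{L,\ell'}$. The polynomials $E_\ell$ and $E_{\ell'}$ are coprime in the unique factorisation domain $\C[2^{-s},3^{-s},5^{-s},\dots]$. Hence $D_L=D_{L,\ell}/E_\ell=D_{L,\ell'}/E_{\ell'}$ is a Dirichlet polynomial, and $F=\sum D_LL$. If $D_L\ne0$, its degree in each variable $p^{-s}$ is at most
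\[ \min\big(\operatorname{ord}_p(N\ell^j/N_L),\ \operatorname{ord}_p(N\ell'^j/N_L)\big)=\operatorname{ord}_p(N/N_L). \]
This proves \eqref{decomp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onemod}]
Let $\Sigma$ be the set from Lemma \ref{congruence} with $M=N$. Let $\mathcal Q$ be the set of primes $q\equiv1\pmod N$ such that, for each $\delta\in\Sigma$, the coset $\langle T,W^N\rangle\delta S$ contains a matrix with lower left entry $q$.

To see that $\mathcal Q$ has density 1, fix $\delta$ and choose a matrix in its coset whose first column $(a,c)$ has $c\ne0$. We have $c\equiv1\pmod N$. Let $\ell\nmid Nc$ be a prime with $\ell\equiv a\pmod c$. The coset contains matrices with first column $(\ell,c+jN\ell)$ for every $j\in\Z$. So it contains one with lower left entry $q$ whenever $q\equiv1\pmod N$ and $q\equiv c\pmod\ell$. By the prime number theorem in progressions, the primes $q\equiv 1\pmod N$ which fail for this $\delta$ have relative upper density at most $\prod_\ell(1-\frac1{\ell-1})$, taken over any finite set of such $\ell$. This is arbitrarily small, as $\sum1/\ell$ diverges.

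Now suppose the hypotheses hold for some $q\in\mathcal Q$. As in Section \ref{sec:twists}, $f$ is fixed by $T$ and $W^N$, and $\Phi_{1,q}$ has period $N$. By \eqref{mellin}, \eqref{gauss} and Hecke's argument, $\Phi_{a,q}-\Phi_{1,q}$ has period $N$ whenever $q\nmid a$. By \eqref{shift}, $f|\delta S$ has period $N$ for every $\delta\in\Sigma$; that is, $f$ is fixed by $\delta W^N\delta^{-1}$. By Lemma \ref{congruence}, $f$ is fixed by $\Gamma(N^2)$, and so $f\in M_k(\Gamma_1(N))$ as before.
\end{proof}

We finish by justifying the second remark of the introduction. A function of the form \eqref{decomp} satisfies (b) and (c) with $N_\chi=Nq^2$, by the classical functional equations. Suppose \eqref{decomp} has $t$ terms, and let $p\nmid N$ be prime. The $t+1$ sequences $(a_{p^jn})_{p\nmid n}$ with $0\le j\le t$ lie in a space of dimension at most $t$. So (a) holds with $m=p^t$ and $r=1$.

The counterexamples are second-order modular forms, whose relevance to converse theorems was noted by D.~Farmer and Wilson \cite{FW}. Let $g(z)=e(z)-2e(2z)+\cdots$ be the newform of weight 2 and level 11, and put
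\[ f(z)=g(z)\int_{i\infty}^zg(w)\,dw. \]
For $\gamma\in\SL(\Z)$ we have $f|\gamma=(g|\gamma)\big(\omega(\gamma)+\int_{i\infty}^zg|\gamma\big)$ in weight 2, where $\omega(\gamma)$ is a constant. This is a Fourier series with frequencies in $\frac1{11}\N$ and coefficients $O_\gamma(n^2)$. By \eqref{mellin}, (b) and (c) hold with $N=11$ and $N_\chi=11q^2$. If \eqref{decomp} held, $f|\gamma-f$ would be a rational function for all $\gamma\in\Gamma_1(11)$. But $f|\gamma-f=\omega(\gamma)g$, and the period homomorphism $\omega$ is non-zero on every subgroup of finite index in $\Gamma_0(11)$. So (a) cannot be omitted.

Similarly, $f_1(z)=f(z)-f(z+\frac12)$ satisfies (b) and (c) with $N=44$ and $N_\chi=44q^2$. Its even coefficients vanish, so (a) holds with $m=2$. For $\gamma\in\Gamma_1(44)$ we have
\[ f_1|\gamma-f_1=\omega(\gamma)g(z)-\omega(T^{1/2}\gamma T^{-1/2})\,g(z+\tfrac12). \]
Since $g(z)$ and $g(z+\frac12)$ are linearly independent, \eqref{decomp} fails again. So the coprimality of $m$ to the levels cannot be omitted either.

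\end{document}
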